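\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Charged stars coupled to anisotropic dark energy: a sharp stability threshold and its realization in Tolman-Kuchowicz spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The stability of charged stars coupled to anisotropic dark energy has been argued from static tests [Rej and Karmakar, arXiv:2308.07167]. Dynamical stability also depends on how the radial pressure responds to a displacement, and this response is unknown. We determine exactly which stars of this kind are linearly stable against radial pulsations for \emph{every} local response with a positive bulk modulus. No metric ansatz is assumed. For given mass $M$, radius $R$ and charge $0<Q<\sqrt{MR}$, such a star exists if and only if $Q\ge M$. Whenever it exists, we give one in closed form in Tolman-Kuchowicz spacetime. These solutions reach every compactness below $1$, obey the standard energy conditions, and include a model of Her X-1. We also construct stable stars obeying the MIT bag equation of state for every dark energy coupling $0<\alpha<1/3$, which is the largest possible range. For matter with a convex energy function, we prove that both families locally minimize the mass and are conditionally stable under nonlinear radial motion. For Tolman-Kuchowicz stars with $Q<M$ we give an explicit sound speed that guarantees linear stability.
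\end{abstract}

\maketitle

\section{Introduction}

General relativity allows several agents besides isotropic pressure to support a compact star. Electric charge and pressure anisotropy are two of them, and a dark energy component is a third. Ghezzi \cite{Ghezzi} studied stars whose dark energy density is a fixed multiple $\alpha$ of the baryonic density. Das and Ali \cite{DasAli} added charge, with a dark anisotropy proportional to the square of the electric field. Rej and Karmakar \cite{RK} solved this system in Tolman-Kuchowicz (TK) spacetime \cite{Tolman,Kuchowicz}. They examined Her X-1 graphically for five couplings between $0.4$ and $0.8$, and inferred stability from properties of the static profiles. A recent model in another geometry is given in Ref.~\cite{Rej26}.

Dynamical stability is decided by the pulsation equation of Chandrasekhar \cite{Chandra}. Omote and Sato \cite{Omote} and Glazer \cite{Glazer} extended it to charged fluids, and found that Bonnor stars of extremal dust \cite{Bonnor} are neutrally stable. Masa, Lemos and Zanchin \cite{MLZ} solved it numerically for Guilfoyle's solutions, including overcharged tension stars, at constant adiabatic index. The equation needs a constitutive law that the equilibrium does not supply. Santana and Andrade \cite{SA} recently exhibited a single charged anisotropic equilibrium that is stable for one law and unstable for another. For neutral stars with a given radial modulus, Deshpande and Pandya \cite{DP} reduced stability over a class of stress transport laws to one eigenvalue problem.

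This ambiguity is serious for dark energy, whose microphysics is unknown. In the model of Refs.~\cite{DasAli,RK} the anisotropy is tied to the electric field, so the unknown part is the response of the radial pressure. We call a star \emph{universally stable} if it is linearly stable against radial pulsations for every such response with a positive bulk modulus.

In this paper we characterize all universally stable stars by two pointwise inequalities. We prove that they occur exactly for $Q\ge M$, and we realize every admissible $(M,R,Q)$ by an explicit TK metric. To our knowledge the threshold is new even for isotropic charged fluids. We then prove a nonlinear estimate. It follows the mass variational principle of Ref.~\cite{HTWW}, which Fournodavlos and Schlue \cite{FS} applied to small neutral hard stars. At $Q=M$ the underlying mass inequality is a spherical case of the Gibbons-Hull bound \cite{GH}.

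The article is arranged as follows. Section~\ref{sol} reduces the field equations and constructs the solutions. Section~\ref{phy} establishes their physical attributes. Section~\ref{stab} contains the stability theorems, and Section~\ref{con} collects the conclusions and their limits.

\section{Solutions of the Einstein-Maxwell field equations}\label{sol}

We set $G=c=1$ and $\kappa=8\pi$, and write the interior metric as
\begin{equation}
ds^2=N^2dt^2-w^{-2}dr^2-r^2d\Omega^2,\qquad N=e^{\nu/2},\quad w=e^{-\lambda/2},\quad g=N'/N .
\end{equation}
The baryons have density $\rho$ and pressure $p$. Adding the dark component gives $\rho^\eff=\rho+\rho^{de}$ and $p^\eff_{r,t}=p+p^{de}_{r,t}$. The electric field is $E=q(r)/r^2$, with energy density $u=E^2/\kappa$. The total density and principal pressures are $\rho^\eff+u$, $p_r^\eff-u$ and $p_t^\eff+u$.

\subsection{Equation of state of the dark energy}

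The assumptions of Refs.~\cite{DasAli,RK} are
\begin{equation}\label{eos}
p_r^{de}=-\rho^{de},\qquad \rho^{de}=\alpha\rho,\qquad p_t^{de}-p_r^{de}=2u .
\end{equation}
We introduce
\begin{equation}
h=\rho+p=\rho^\eff+p_r^\eff,\qquad P=p_r^\eff+u,\qquad \varrho=\rho^\eff-u=h-P .
\end{equation}
The total density and pressures become $\varrho+2u$, $P-2u$ and $P+2u$. They are those of an isotropic fluid $(\varrho,P)$ with charge $\sqrt2\,q$. Such exchanges between charge and anisotropy are discussed in Ref.~\cite{Ivanov}. The baryonic variables are recovered from
\begin{equation}\label{bar}
(1+\alpha)\rho=\rho^\eff,\qquad (1+\alpha)p=p_r^\eff+\alpha h .
\end{equation}

Our analysis rests on the function
\begin{equation}
S=w(1+rg).
\end{equation}
The field equations can be written as
\begin{equation}\label{fe}
\kappa h=\frac{2w}{r}(wg-w'),\qquad
\kappa(P-2u)=\frac{w^2(1+2rg)-1}{r^2},\qquad
\kappa(P+2u)=\frac{wS'}{r}+w^2g^2 .
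\end{equation}
Adding the last two gives
\begin{equation}\label{key}
rwS'=2\kappa r^2P+1-S^2 .
\end{equation}
Conservation of the total stress gives the equilibrium of forces,
\begin{equation}\label{tov}
P'+gh=2\Big(u'+\frac{4u}{r}\Big)=\frac{(q^2)'}{4\pi r^4}.
\end{equation}

\subsection{Junction conditions}

The exterior is Reissner-Nordstr\"om with mass $M$ and charge $Q\ge0$. Put $f=1-2M/R+Q^2/R^2$. The Darmois-Israel conditions require $N$, $w$ and $g$ to be continuous at $r=R$. Hence
\begin{equation}\label{SR}
S(R)=\frac{1-M/R}{\sqrt f},\qquad S(R)^2-1=\frac{M^2-Q^2}{R^2f}.
\end{equation}
By Eq.~(\ref{fe}) the total radial pressure is continuous as well, so
\begin{equation}\label{PR}
P(R)=\frac{2q(R)^2-Q^2}{\kappa R^4}.
\end{equation}
With the surface condition $p(R)=0$ of Ref.~\cite{RK}, this reads $Q^2=q(R)^2+\kappa\alpha\rho(R)R^4$. The model therefore has a massless surface charge $Q-q(R)$, held by the tension of the dark energy. A similar layer appears in Ref.~\cite{LZ}.

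By a \emph{star} we mean a solution on $[0,R]$ that is matched in this way, with $R>M$ and $f>0$. We require $N$, $w$ and $h$ to be positive smooth functions of $r^2$, with $w(0)=1$ and $E^2\ge0$. The solutions constructed below with $Q\ge M$ also have $\alpha>0$ and $p(R)=0$. The general theorems do not need these two conditions, so they cover matching without a surface charge too.

We call a star \emph{extremal} if $S\equiv1$. Then $P\equiv0$ by Eq.~(\ref{key}), and $Q=M$ by Eq.~(\ref{SR}). Its geometry is that of a Bonnor star, although its baryonic pressure need not vanish.

\subsection{Proposed model in Tolman-Kuchowicz spacetime}

The TK potentials are $e^\nu=D^2e^{Br^2}$ and $e^\lambda=1+ar^2+br^4$. We choose
\begin{equation}\label{tk}
b=B^2,\qquad a=kB,\qquad x=Br^2,\qquad e^\lambda=Y=1+kx+x^2 .
\end{equation}
For $Q^2<MR$ the junction conditions are solved by
\begin{equation}\label{const}
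X\equiv BR^2=\frac{MR-Q^2}{R^2f},\qquad k=2+\frac{Q^2-M^2}{f\,(MR-Q^2)},\qquad D^2=fe^{-X}.
\end{equation}
Indeed $1+X=(1-M/R)/f$, so that $Y(X)=(1+X)^2+(k-2)X=1/f$. Note that $k\ge2$ exactly when $Q\ge M$.

Define
\begin{equation}
\begin{aligned}
Y_1&=(1+x)(1+k+x),\qquad Y_2=2+(k-1)x+x^2,\\
Y_3&=4(k-2)+(k-1)(3k-4)x+(5k-6)x^2+2x^3 .
\end{aligned}
\end{equation}
Here $S=(1+x)/\sqrt Y$ and $S^2-1=-(k-2)x/Y$. Equations~(\ref{fe}) and (\ref{key}) give
\begin{equation}\label{prof}
\kappa h=\frac{2BY_1}{Y^2},\qquad
\kappa P=-\frac{(k-2)BY_2}{2Y^2},\qquad
E^2=\frac{Bx(k+2x)(k-1+x)}{4Y^2},\qquad
\kappa p_r^\eff=-\frac{BY_3}{4Y^2}.
\end{equation}
By Eq.~(\ref{bar}), the condition $p(R)=0$ fixes the coupling:
\begin{equation}\label{alpha}
\alpha=\frac{Y_3(X)}{8Y_1(X)} .
\end{equation}
If $M\le Q<\sqrt{MR}$, then $R>M$, $f>0$, $X>0$ and $k\ge2$. We thus obtain a star with $\alpha>0$ for all such data. The case $k=2$ is extremal, with
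\begin{equation}\label{ext}
\frac MR=\frac{X}{1+X},\qquad \alpha=\frac{X(1+X)}{4(3+X)} .
\end{equation}
It takes every compactness in $(0,1)$ and every coupling $\alpha>0$.

\subsection{Extremal stars with the MIT bag equation of state}

Strange matter obeys $p=(\rho-4\cB)/3$ with a bag constant $\cB>0$. For any metric, the effective radial slope is then
\begin{equation}\label{vr}
V_r^2\equiv\frac{dp_r^\eff}{d\rho^\eff}=\frac{1-3\alpha}{3(1+\alpha)} .
\end{equation}
If this equation of state is to hold during pulsations, a positive bulk modulus requires $\alpha<1/3$. The whole of this range is attained.

\begin{proposition}\label{bag}
For every $\cB>0$ and $0<\alpha<1/3$ there is an extremal star with $p=(\rho-4\cB)/3$, in which $p$ decreases strictly to $p(R)=0$.
\end{proposition}

\begin{proof}
Put $\cE=\sqrt2E$, $\beta=1/(1-3\alpha)$, $\cE_0^2=16\pi(1+\alpha)\cB$ and $\cE_s^2=64\pi\alpha\cB<\cE_0^2$. When $P=0$, the bag relation is equivalent to
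\begin{equation}
\rho=\beta(4\cB-3u),\qquad 4\pi h=\beta(\cE_0^2-\cE^2).
\end{equation}
So $p$ decreases with $\cE$ and vanishes at $\cE=\cE_s$. For $\cE\le\cE_s$ we have $4\pi h\ge\cE^2/(4\alpha)$. Equations~(\ref{fe}) hold with $S\equiv1$ if
\begin{equation}\label{ode}
w=1-r\cE,\qquad g=\cE/w,\qquad (r^2\cE)'=4\pi r^2h/w .
\end{equation}
The integrated form of the last equation is a contraction near $r=0$. It has a solution with $\cE/r$ positive and analytic in $r^2$.

Continue this solution while $w>0$ and $\cE<\cE_s$. At a first zero of $\cE'=4\pi h/w-2\cE/r$ we would have $\cE''=4\pi h\cE/w^2+2\cE/r^2>0$, which is impossible. Hence $\cE$ increases, and $r\cE<1$ makes the interval finite. It remains to bound $w$ away from zero, for then the interval ends with $\cE=\cE_s$.

Suppose $\alpha<1/4$. The total density obeys $4\pi(\varrho+2u)=4\pi h+\cE^2/2$, which decreases because $\beta>1$. Therefore
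\[
1-w^2=\frac2r\int_0^r4\pi(\varrho+2u)\,r^2dr\ge\frac23\Big(\frac1{4\alpha}+\frac12\Big)(1-w)^2 ,
\]
and so $w\ge(1-4\alpha)/(1+8\alpha)>0$.

Suppose instead $\alpha\ge2/9$, that is, $\beta\ge3$. By Eq.~(\ref{ode}), the function $\phi=r^3(3\cE w/r-4\pi h)$ satisfies
\[
\phi'=(3-2\beta)\frac{\cE}{w}\,\phi+2(\beta-3)r^2\cE^2,\qquad \phi(0)=0 .
\]
Thus $\phi\ge0$. This gives $12\alpha w\ge r\cE=1-w$, so $w\ge1/(1+12\alpha)$.

The two cases cover $(0,1/3)$. At the radius $R$ where $\cE=\cE_s$, the solution matches the exterior with $M=Q=R^2\cE_s$.
\end{proof}

For $\alpha=2/9$ we have $\phi\equiv0$, and the solution is elementary: $w=1-\cE_0^2r^2$, $N^2\propto1/w$ and $M/R=8/11$.

\section{Analysis of the physical attributes}\label{phy}

In this section we consider the stars (\ref{tk})--(\ref{alpha}) with $k\ge2$, and write $A=k-2\ge0$. All their profiles are regular, since $Y\ge1$. We use the identity
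\begin{equation}\label{ratio}
\frac{d}{dx}\frac{\sum a_ix^i}{\sum b_ix^i}=\frac{\sum_{i<j}(j-i)(a_jb_i-a_ib_j)x^{i+j-1}}{(\sum b_ix^i)^2}.
\end{equation}
It shows that a ratio of polynomials with $b_i>0$ is monotone for $x>0$ if the sequence $a_i/b_i$ is monotone.

\subsection{Baryonic density, pressure and charge}

Since $(1+x)Y_x-Y=k-1+2x+x^2>0$, we have $Y_x/Y>1/(1+x)>1/(1+k+x)$. Hence $h\propto Y_1/Y^2$ decreases strictly.

The first three coefficient ratios of $Y_3/Y_1$ satisfy
\[
\frac{4(k-2)}{k+1}<\frac{(k-1)(3k-4)}{k+2}<5k-6 ,
\]
because the cross-multiplied differences are $6+A+10A^2+3A^3$ and $14+19A+2A^2$. The cubic term of $Y_3$ is positive, so $Y_3/Y_1$ increases by Eq.~(\ref{ratio}). Consequently $(1+\alpha)p=h\,[\alpha-Y_3/(8Y_1)]$ is positive inside the star and decreases strictly to zero.

Next, $h-32p_r^\eff$ is a positive multiple of $(Y_1+4Y_3)/Y^2$. The coefficient sequences of the numerator and denominator are
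\[
(17k-31,\;12k^2-27k+18,\;20k-23,\;8,\;0),\qquad (1,\;2k,\;k^2+2,\;2k,\;1).
\]
The consecutive differences $a_ib_{i+1}-a_{i+1}b_i$ are
\[
A(22k+9),\qquad 4+60A+128A^2+69A^3+12A^4,\qquad 20+82A+32A^2,\qquad 8 .
\]
None is negative, so $h-32p_r^\eff$ decreases. Therefore $\rho^\eff=[31h+(h-32p_r^\eff)]/32$ is positive and strictly decreasing, and so is $\rho$.

Finally,
\begin{equation}\label{aux}
2Y_2Y_x-(Y_2)_xY=3k+1+(k^2-k+6)x+3(k-1)x^2+2x^3>0 .
\end{equation}
Thus $P'\ge0$, and Eq.~(\ref{tov}) shows that $q$ increases.

\subsection{Causality}

We have just shown that $\rho^\eff-31p_r^\eff=h-32p_r^\eff$ decreases. Hence $V_r^2\le1/31$. Since $dp/d\rho=\alpha+(1+\alpha)V_r^2$, it follows that
\begin{equation}
0<\frac{dp}{d\rho}\le1\qquad\text{whenever }\alpha\le\frac{15}{16}.
\end{equation}
On the branch (\ref{ext}) this covers $M/R\le5/6$, and it includes the interval $0.4\le\alpha\le0.8$ considered in Ref.~\cite{RK}.

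The slope $V_r^2$ has the sign of
\[
(Y_3)_xY-2Y_3Y_x=4+9k-5k^2+(20-10k+7k^2-3k^3)x-(9k^2-21k+6)x^2-(8k-12)x^3-2x^4 .
\]
For $k=2$ this equals $2(1-x)(1+x)^3$, so $V_r^2>0$ throughout when $M/R<1/2$. No coefficient increases with $k$ for $k\ge2$. For $k\le2.1$ and $x\le1/2$ the polynomial is therefore at least $0.85+2x-1.6x^2-4.8x^3-2x^4\ge0.85-0.25x>0$. So $V_r^2>0$ in that range too.

\subsection{Energy conditions}

Since $P\le0$, the total density $h+|P|+2u$ exceeds both $|P-2u|$ and $|P+2u|$. This proves the null, weak and dominant energy conditions. The sum of the total density and the three total pressures is $2B(3+x-xY_x/Y)/(\kappa Y)$. It is positive because $xY_x<2Y$, so the strong energy condition holds as well.

\subsection{The star Her X-1}

Reference~\cite{RK} quotes $M=0.85M_\odot\simeq1.255$ km and $R=8.1$ km, and takes $Q=1.31$ km. These data satisfy $M<Q<\sqrt{MR}$. Equations~(\ref{const}) and (\ref{alpha}) give
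\begin{equation}\label{her}
X\simeq0.180,\qquad k\simeq2.023,\qquad \alpha\simeq0.020 .
\end{equation}
This star has all the properties above, including $0<V_r^2\le1/31$.

The five stars in Table~I of Ref.~\cite{RK} behave differently. Their tabulated values give $p_r^\eff(0)=p_c-\alpha\rho_c<-0.33\rho_c$ and $p_r^\eff(R)=-\alpha\rho_s>-0.005\rho_c$. The effective pressure thus rises overall while the density falls. This forces $V_r^2<0$ somewhere, contrary to what is stated there.

\section{Stability analysis}\label{stab}

\subsection{Radial pulsation equation}

Let $\xi$ be the radial displacement and $\zeta=r^2\xi/N$. We write $\delta$ for Eulerian variations and $\Delta$ for Lagrangian ones. Each shell keeps its particles and its charge, the surface keeps its charge, and Eqs.~(\ref{eos}) hold during the motion. With $n$ the particle density, the conservation laws give
\begin{equation}\label{kin}
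\frac{\Delta n}{n}=-\frac{N\zeta'}{r^2},\qquad \Delta u=-\frac{4u\xi}{r},\qquad \Delta\varrho=h\,\frac{\Delta n}{n}.
\end{equation}
A spherical shell has two independent strains, $\Delta n/n$ and $\xi/r$. The general instantaneous local response of the radial pressure is therefore
\begin{equation}\label{resp}
\Pi\equiv\Delta P=K\,\frac{\Delta n}{n}-L\,\frac{\xi}{r}.
\end{equation}
We allow \emph{any} smooth functions $K$ and $L$ of $r^2$ with $K>0$ on $[0,R]$ and $L(0)=0$. The squared radial sound speed is $K/h$.

Two examples matter. If the equilibrium relation $p(\rho)$ persists in the motion, then $K=V_r^2h$ and $L=4(1+V_r^2)u$. This is admissible when $V_r^2>0$. If the stresses derive from an energy function, then $L=0$, as shown in Section~\ref{nl}.

Put $\gamma=\kappa rh/(2w^2)$, so that $w'/w=g-\gamma$. The standard linearized equations \cite{Chandra,SA}, written for the total stress, are
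\[
\delta\lambda=-2\gamma\xi,\qquad
\delta g=\frac{\kappa r}{2w^2}\,\delta(P-2u)+\Big(g+\frac1{2r}\Big)\delta\lambda,\qquad
\frac{h\,\partial_t^2\xi}{N^2w^2}+\delta\Big[(P-2u)'+gh-\frac{8u}{r}\Big]=0 .
\]
Using Eqs.~(\ref{tov}) and (\ref{kin}), we find
\[
\begin{aligned}
\delta(P-2u)&=\Pi+gh\xi, & \delta h&=\Pi-(h\xi)'-(2/r-g)h\xi,\\
\delta u&=-\tfrac12(P'+gh)\xi, & h\,\delta g&=\gamma\Pi-\gamma h(g+1/r)\xi .
\end{aligned}
\]
The equation of motion becomes
\[
\frac{h\,\partial_t^2\xi}{N^2w^2}+\Pi'+(g+\gamma)\Pi+\Big\{\frac{4P'}{r}+h\Big[g'+g^2+\frac{2g}{r}-\gamma\Big(g+\frac1r\Big)\Big]\Big\}\xi=0 .
\]
The square bracket equals $S'/(rw)$. The coefficient of $\xi$ is therefore
\begin{equation}\label{U}
\cU=\frac1r\Big(4P'+\frac{hS'}{w}\Big),
\end{equation}
which does not involve $K$ or $L$. It agrees with the charged fluid potential in Ref.~\cite{MLZ} when their charge is replaced by $\sqrt2\,q$. Equation~(\ref{PR}) holds on the moving surface, so $\Pi=-4P\xi/R$ there.

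Now set
\[
F=\frac{N^3}{wr^2},\qquad W=\frac{hN}{w^3r^2},\qquad \mu=\exp\int_0^r\frac{L\,dr}{Kr},\qquad \eta=\mu\zeta .
\]
Since $(N^2/w)'=(g+\gamma)N^2/w$, the problem takes the self-adjoint form
\begin{equation}\label{sl}
\frac W\mu\,\partial_t^2\eta=\Big(\frac{FK}{\mu}\eta'\Big)'-\frac{F\cU}{\mu}\eta,\qquad \eta(0)=0,\qquad K\eta'=\frac{4P}{R}\eta\ \text{ at }r=R .
\end{equation}
It conserves the energy $\int_0^R(W/\mu)(\partial_t\eta)^2dr+\cP[\eta]$, where
\begin{equation}\label{form}
\cP[\eta]=\int_0^R\frac F\mu\big(K\eta'^2+\cU\eta^2\big)dr-\frac{4FP\eta^2}{\mu r}\bigg|_{r=R}.
\end{equation}
The form $\cP$ is defined on functions with $\eta(0)=0$ and $\int_0^R\eta'^2r^{-2}dr<\infty$. These obey $\eta(r)^2\le\frac13r^3\int_0^r\eta'^2r^{-2}dr$, so they embed compactly in $C[0,R]$ and in $L^2(W\,dr)$. The spectrum is thus discrete. Its lowest eigenvalue $\omega_0^2$ is the minimum of $\cP[\eta]/\int_0^R(W/\mu)\eta^2dr$.

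A star is \emph{stable} for a given response if $\omega_0^2>0$. It is \emph{universally stable} if this holds for all $K$ and $L$ allowed in Eq.~(\ref{resp}).

\subsection{Universal stability and the threshold $Q=M$}

\begin{theorem}\label{crit}
(a) A star is universally stable if and only if
\begin{equation}\label{cond}
\cU\ge0\ \text{ on }[0,R]\qquad\text{and}\qquad P(R)\le0 .
\end{equation}
If (\ref{cond}) fails, the star has an exponentially growing mode for $L=0$, $K=c_s^2h$ and every sufficiently small constant $c_s>0$.

(b) A star with $Q\le M$ is universally stable if and only if it is extremal. In particular, no star with $Q<M$ is universally stable.
\end{theorem}

\begin{proof}
(a) Under (\ref{cond}) we have $\cP[\eta]\ge\int_0^R(FK/\mu)\eta'^2dr>0$ for $\eta\ne0$. Hence $\omega_0^2>0$.

Conversely, take $L=0$, so that $\mu=1$. If $\cU<0$ somewhere, choose $\eta$ supported in an interior interval where $\cU<0$. If $P(R)>0$, choose $\eta=\max(r-R+\ell,0)/\ell$ with $\ell$ small. The integral of $F\cU\eta^2$ is then $O(\ell)$, while the surface term is negative and independent of $\ell$. In both cases the terms of $\cP[\eta]$ without $K$ have a negative sum. With $K=c_s^2h$ and $c_s$ small we get $\cP[\eta]<0$, and so $\omega_0^2<0$.

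(b) An extremal star has $P=\cU=0$, so it satisfies (\ref{cond}).

Conversely, assume (\ref{cond}) and $Q\le M$. Since $R>M$, Eq.~(\ref{SR}) gives $S(R)\ge1$. The Lipschitz function
\[
\psi=\max(1-S,0)+\max(P,0)
\]
therefore vanishes at $R$. Fix $r_0>0$ and work on $[r_0,R]$, with $C$ denoting constants that depend on $r_0$. Equation~(\ref{key}) and the inequality $1-S^2\le2(1-S)$ give $S'\le C\psi$. The condition $\cU\ge0$ then gives $-P'\le hS'/(4w)\le C\psi$. Hence $-\psi'\le C\psi$ almost everywhere. Gronwall's inequality, applied inward from $R$, yields $\psi=0$ on $[r_0,R]$.

As $r_0$ is arbitrary, $S\ge1$ and $P\le0$ throughout the star. Equation~(\ref{key}) now gives $S'\le0$. Since $S(0)=1$, we conclude that $S\equiv1$.
\end{proof}

For the TK stars (\ref{tk}) we have $S_x/w=-(k-2)(1-x)/(2Y)$. Equations~(\ref{prof}), (\ref{aux}) and (\ref{U}) then give
\begin{equation}\label{Utk}
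\begin{aligned}
\kappa\,\cU&=\frac{2(k-2)B^2}{Y^3}\Big[4Y_2Y_x-2(Y_2)_xY-(1-x)Y_1\Big]\\
&=\frac{2(k-2)B^2}{Y^3}\Big[5k+1+(2k^2-2k+11)x+(7k-5)x^2+5x^3\Big].
\end{aligned}
\end{equation}
For $k\ge2$ this is nonnegative at every radius, and $P\le0$ by Eq.~(\ref{prof}). Together with Theorem~\ref{crit}, this proves our main result.

\begin{theorem}\label{main}
Let $M,R>0$ and $0<Q<\sqrt{MR}$. A universally stable star with mass $M$, radius $R$ and charge $Q$ exists if and only if $Q\ge M$. In that case the TK star (\ref{tk})--(\ref{alpha}) is universally stable.
\end{theorem}

The restriction $Q^2<MR$ says that gravity is attractive at the surface. The stars of Proposition~\ref{bag} are extremal, so they too are universally stable. In particular, those stars and the Her X-1 model (\ref{her}) are stable when their own equation of state $p(\rho)$ governs the pulsation.

\subsection{Stars below the threshold}

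For $Q<M$ some stiffness is necessary. In the family (\ref{tk}), the amount that suffices tends to zero as $Q\to M$.

\begin{proposition}\label{under}
Let $1\le k<2$ and $X\le1/2$. The star (\ref{tk})--(\ref{prof}) is stable for every response with $L\ge0$ and
\begin{equation}\label{stiff}
\frac Kh\ge\frac23(2-k)=\frac{2(M^2-Q^2)}{3f(MR-Q^2)} .
\end{equation}
\end{proposition}

\begin{proof}
Write the surface term of $\cP$ as the integral of its derivative. The contribution of the centre vanishes because $\eta^2=o(r^3)$. Using $F'/F=2g+\gamma-2/r$ and Eq.~(\ref{key}), we obtain
\[
\cP=\int_0^R\frac F\mu\bigg\{K\Big(\eta'-\frac{4P\eta}{Kr}\Big)^2+\Big[12P-8Prg-\frac{h(S^2-1)}{w^2}-\frac{16P^2}{K}+\frac{4PL}{K}\Big]\frac{\eta^2}{r^2}\bigg\}dr .
\]
Here $P>0$, $rg=x$ and $(S^2-1)/w^2=(2-k)x$. Put $y=Y_1/Y_2$. By Eq.~(\ref{prof}), the square bracket is at least
\[
\frac{2P}{y}\Big[y(6-4x-2xy)-\frac{2(2-k)h}{K}\Big].
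\]
For $0<x\le1/2$ we have $Y_1-Y_2=k-1+3x>0$ and $3Y_2-Y_1=5-k+(2k-5)x+2x^2>0$. Thus $1<y<3$, and $y(6-4x-2xy)\ge y(4-y)>3$. Under (\ref{stiff}) the bracket is positive for $r>0$, so $\omega_0^2>0$.
\end{proof}

The coupling (\ref{alpha}) of these stars is positive when $Y_3(X)>0$. For example, the mass and radius of Her X-1 with $Q=1.1$ km give $2-k\simeq0.058$, $X\simeq0.193$ and $Y_3(X)\simeq0.25$. That star is stable whenever $L\ge0$ and $K/h\ge0.04$.

\subsection{Nonlinear stability}\label{nl}

We now assume that the energy density of each shell is a function of $n$ and $r$, as in Ref.~\cite{SA}. The first law on a shell is $d\rho^\eff=h\,dn/n-2(p_t^\eff-p_r^\eff)\,dr/r$. By Eq.~(\ref{eos}) it forces $\partial_r\rho^\eff=-4u/r$. So $\varrho=\rho^\eff-u$ depends only on $n$ and on the shell, and $P=n\,\partial_n\varrho-\varrho$. In particular $L=0$.

Equilibrium values carry an asterisk from now on, and $R$ remains the equilibrium radius. We label shells by the enclosed particle number $s\in[0,s_R]$, normalized so that $n_*=h_*$. Let $\tau=1/n$ and $e(\tau,s)=\tau\varrho$. We assume that $e$ is $C^2$ and convex in $\tau$, with $\partial_\tau^2e>0$ at $\tau_*$. Then
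\begin{equation}\label{Phi}
\Phi\equiv e+P_*\tau-1\ge0,\qquad |\tau-\tau_*|\le C\big(\Phi^{1/2}+\Phi\big),
\end{equation}
because $\Phi$ and $\partial_\tau\Phi$ vanish at $\tau_*$. One example is the bag law $\varrho=\frac34h_*(n/n_*)^{4/3}+\frac14h_*-P_*$, whose sound speed is $1/\sqrt3$.

Consider a regular comoving slice of a spherical motion with the same shells and charges. Let $r(s)$ be the areal radius and $\cV=4\pi r^3/3$. Let $\Gamma$ and $v$ be the derivatives of $r$ with respect to proper length and proper time.

\begin{theorem}\label{nonlin}
Let the star be extremal, or let it satisfy $\cU>0$ on $[0,R]$ and $P(R)\le0$. There are constants $\theta,\epsilon_0,C>0$ with the following property. Every slice with
\begin{equation}\label{win}
\Gamma>0,\qquad |r/r_*-1|\le\theta
\end{equation}
has $\epsilon\equiv M-M_*\ge0$. If also $\epsilon\le\epsilon_0$, then
\begin{equation}\label{est}
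\sup_s|r^3-r_*^3|+\int_0^{s_R}\Gamma\,|\tau-\tau_*|\,ds\le C\sqrt\epsilon,\qquad
\int_0^{s_R}\frac{v^2\,ds}{1+\Gamma}\le C\epsilon .
\end{equation}
\end{theorem}

By Eq.~(\ref{Utk}), the theorem applies to all TK stars of Theorem~\ref{main}. It also applies to all stars of Proposition~\ref{bag}.

\begin{proof}
The Misner-Sharp mass \cite{MS} obeys $\Gamma^2=1+v^2-2m_{\rm MS}/r$ and $\partial_sm_{\rm MS}=(\varrho+2u)\,\partial_s\cV$, where $\partial_s\cV=\Gamma\tau$. Put $m=m_{\rm MS}+P_*\cV+q^2/r$. Then
\begin{equation}\label{ms}
\partial_sm=\Gamma(1+\Phi)+\cV\,\partial_sP_*+\frac{\partial_s(q^2)}{r}.
\end{equation}
Continuity of $m_{\rm MS}$ at the surface, together with Eq.~(\ref{PR}), gives
\[
M=m-4\pi P_*\Big(\frac{r^3}{3}+\frac{R^4}{r}\Big)\qquad\text{at }s=s_R .
\]
The expression in parentheses is least at $r=R$, and $P_*\le0$ at the surface. Hence $\chi\equiv m-m_*$ satisfies $\chi(s_R)\le\epsilon$.

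Define functions of $r$ and $s$ by
\[
Z=1-\frac{2m_*}{r}+\frac{\kappa P_*r^2}{3}+\frac{2q^2}{r^2},\qquad
\cH=\sqrt Z+\cV(r)\,\partial_sP_*+\frac{\partial_s(q^2)}{r},\qquad
\Omega=\cH(r,s)-\cH(r_*,s).
\]
Then $\Gamma^2=v^2+Z-2\chi/r$ and $\partial_sm_*=\cH(r_*,s)$. Subtracting the equilibrium form of Eq.~(\ref{ms}) gives the exact identity
\begin{equation}\label{id}
\partial_s\chi+\frac{2\chi}{r(\Gamma+\sqrt Z)}=\Gamma\Phi+\frac{v^2}{\Gamma+\sqrt Z}+\Omega,\qquad \chi(0)=0 .
\end{equation}

We claim that $\Omega\ge0$ under (\ref{win}) if $\theta$ is small. In equilibrium $\partial_s=(w/4\pi r^2h)\,d/dr$. At $r=r_*$, Eqs.~(\ref{fe}) give
\[
Z=w^2,\qquad \tfrac12\partial_rZ=w^2g,\qquad \tfrac12\partial_r^2Z=\kappa(P+2u)-\frac{2w^2g}{r}.
\]
With Eq.~(\ref{tov}) we find, still at $r=r_*$,
\[
\partial_r\cH=wg+\frac{wP'}{h}-\frac{w(P'+gh)}{h}=0,\qquad
\partial_r^2\cH=\frac{S'}{r}+\frac{4wP'}{hr}=\frac{w\,\cU}{h}.
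\]
Regularity at the centre makes $(Z-1)/r_*^2$ and $(\cH-1)/r_*^2$ smooth functions of $r/r_*$ and $r_*^2\in[0,R^2]$, for $r/r_*$ near $1$. So for small $\theta$, uniformly in $s$, $Z$ is bounded below and $|\sqrt Z-w_*|\le Cr_*|r-r_*|$. If $\cU>0$, the same continuity gives $\partial_r^2\cH\ge0$, and the claim follows. In the extremal case $P_*=0$ and $m_*=\sqrt2\,q=s$. Then $\sqrt Z=1-s/r$ and $\cH=1$, so $\Omega=0$.

Since $r_*$ is comparable to $s^{1/3}$, the coefficient of $\chi$ in Eq.~(\ref{id}) has a uniformly bounded integral. The right side is nonnegative. An integrating factor therefore gives $\epsilon\ge\chi(s_R)\ge0$ and
\begin{equation}\label{b1}
0\le\chi\le C\epsilon,\qquad \int_0^{s_R}\Big(\Gamma\Phi+\frac{v^2}{\Gamma+\sqrt Z}\Big)ds\le C\epsilon .
\end{equation}
This proves the second estimate in (\ref{est}).

From $\Gamma-\sqrt Z=(v^2-2\chi/r)/(\Gamma+\sqrt Z)$ we also get $\int|\Gamma-\sqrt Z|\,ds\le C\epsilon$. In particular $\int\Gamma\,ds\le C$ for $\epsilon\le\epsilon_0$. Equation~(\ref{Phi}) and the Cauchy-Schwarz inequality then give $\int\Gamma|\tau-\tau_*|\,ds\le C\sqrt\epsilon$. Finally,
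\[
\partial_s(\cV-\cV_*)=\Gamma(\tau-\tau_*)+\tau_*(\Gamma-\sqrt Z)+\tau_*(\sqrt Z-w_*).
\]
The first two terms are $O(\sqrt\epsilon)$ in $L^1$. The third is at most $Cs^{-1/3}|\cV-\cV_*|$ in absolute value. Gronwall's inequality gives $\sup|\cV-\cV_*|\le C\sqrt\epsilon$.
\end{proof}

The mass $M$ is conserved. So (\ref{est}) holds along any smooth spherical motion for as long as (\ref{win}) does, with constants independent of time. Moreover, (\ref{est}) and (\ref{b1}) imply $|r/r_*-1|<\theta$ and $\Gamma^2-v^2>0$ on every shell with $r_*^3\ge C'\sqrt\epsilon$, for a suitable $C'$. Those shells are untrapped. A first violation of (\ref{win}) can therefore occur only in a central core that holds a fraction $O(\sqrt\epsilon)$ of the particles.

\section{Discussion and concluding remarks}\label{con}

We have asked when a charged star coupled to anisotropic dark energy is stable whatever the response of its radial pressure may be. The findings are as follows.

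\begin{enumerate}
\item Universal stability is equivalent to $4P'+hS'/w\ge0$ and $P(R)\le0$. These inequalities can be checked on any static model without solving an eigenvalue problem.

\item The threshold is exactly $Q=M$. Below it no star is universally stable, for any metric or coupling. At the threshold only the Bonnor geometries are.

\item Every triple with $M\le Q<\sqrt{MR}$ is realized by a universally stable TK star with $b=B^2$. This star is regular, has decreasing baryonic density and pressure, and obeys the four energy conditions. It has $0<dp/d\rho\le1$ for $\alpha\le15/16$. The Her X-1 data of Ref.~\cite{RK} are realized with $\alpha\simeq0.020$.

\item Universally stable stars of MIT bag matter exist for every $0<\alpha<1/3$. For $\alpha\ge1/3$ that equation of state gives no positive bulk modulus.

\item For matter with a convex energy, both families are local minimizers of the mass and obey the nonlinear estimate (\ref{est}).

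\item The proof of Theorem~\ref{crit} uses only the form of the total stress and the conservation of charge. It also holds for $p_t^\eff-p_r^\eff=2ju$ with any constant $j>-1$, on setting $P=p_r^\eff+ju$ and replacing $2u$ by $(1+j)u$. The case $j=0$ is the isotropic charged fluid.
\end{enumerate}

These results have limits. We have treated spherical motion only, and nonradial modes, in particular those of the surface charge, are not covered. The anisotropy law in Eq.~(\ref{eos}) is assumed to persist during the motion. Theorem~\ref{nonlin} does not exclude shocks or the collapse of a small central core. We do not impose the slope test $dp_t^\eff/d\rho^\eff>0$ used in Ref.~\cite{RK}, and our extremal stars fail it near the centre. That slope compares different shells and does not enter the pulsation problem (\ref{sl}). Finally, a charge of order $M$, here as in Ref.~\cite{RK}, is far above what is expected of observed pulsars. For weakly charged stars, Theorem~\ref{crit} shows that any proof of stability must use information about the stiffness of the matter.

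\end{document}
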